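\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,dsfont}
\numberwithin{equation}{section}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand\G{\mathbf{G}}
\newcommand\1{\mathds{1}}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand{\ft}[1]{\widehat{#1}}
\newcommand{\mes}{\operatorname{mes}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\supp}{\operatorname{supp}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}

\title[Gabor orthonormal bases and rationality]{Gabor orthonormal bases, rationality\\ and the Liu--Wang conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{g(x-t)e^{2\pi i sx}\}$, $t\in T$, $s\in S$, be an orthonormal basis in $L^2(\R)$ with a compactly supported window $g$. We prove that $T$ is always contained in an arithmetic progression. We then prove the Liu--Wang conjecture on the line, with no further assumption on the window, under an arithmetic condition on $T$ and $S$. The condition holds if each of the two sets has at most four points per period, or is rational with at most two primes in its denominator. The conjecture for arbitrary $T$ and $S$ is not settled here.
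\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
We write $e(x)=e^{2\pi ix}$. A window $g\in L^2(\R)$ and two countable sets $T,S\subset\R$ generate the Gabor system
\[
\G(g,T,S)=\{g(x-t)e(sx): t\in T,\ s\in S\}.
\]
One obtains an orthonormal basis of this form from any set $\Omega$ which tiles with $T$ and has $S$ as a spectrum. Liu and Wang conjectured that compactly supported windows give nothing else. On the line their conjecture reads as follows.

\begin{conj}[\cite{LW03}]\label{conj}
If $\G(g,T,S)$ is an orthonormal basis in $L^2(\R)$ and $g$ has compact support, then there is a measurable set $\Omega$ such that
\begin{enumerate}
\item $|g|=(\mes\Omega)^{-1/2}\1_\Omega$ a.e.;
\item the sets $\Omega+t$, $t\in T$, partition $\R$ up to measure zero;
\item $\{e(sx):s\in S\}$ is an orthogonal basis in $L^2(\Omega)$.
\end{enumerate}
\end{conj}

This is known when $g$ is nonnegative \cite{DL14} and when the set $\{g\neq0\}$ is an interval \cite{LW03}. For a general window it is known when $T=S=\Z$ \cite{Liu01}, a result which Liehr \cite{Lie26} recently extended to all time-frequency lattices. We know of no earlier result for a general window and non-lattice shifts.

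The general structure of the shift sets was found by Debernardi Pinos and Lev. Below, $D$ denotes density; the relation $D(T)D(S)=1$ is from \cite{LW03}.

\begin{thm}[\cite{DL22}]\label{thm:DL}
Under the assumptions of Conjecture~\ref{conj}, we have
\begin{equation}\label{eq:per}
T=a\Z+\{t_1,\dots,t_n\},\qquad S=b\Z+\{s_1,\dots,s_m\}
\end{equation}
with $D(T)D(S)=nm/(ab)=1$, and $\sum_{t\in T}|g(x-t)|^2=D(T)$ a.e. In particular $g$ is bounded.
\end{thm}

\subsection{}
Theorem~\ref{thm:DL} allows the $t_j$ to be arbitrary real numbers. If Conjecture~\ref{conj} is true then they cannot be, since Lagarias and Wang \cite{LW96} proved that tilings of the line by a bounded set are rational. Our first result establishes this prediction of the conjecture unconditionally.

\begin{thm}\label{thm:rat}
Let $\G(g,T,S)$ be an orthonormal basis in $L^2(\R)$, where $g$ has compact support. Then $(t-t')D(T)\in\Q$ for all $t,t'\in T$. Hence $T$ is contained in an arithmetic progression.
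\end{thm}

The tiling of $\R$ by $|g|^2$ does not suffice for this, as $\1_{[0,1]}$ tiles with $\Z\cup(\Z+\sqrt2)$. For the rationality of spectra of bounded sets, see \cite{FS26}.

\subsection{}
Let $v_p$ denote the $p$-adic valuation. Consider a periodic set and its exponential sum,
\[
\Lambda=a(\Z+\{\theta_1,\dots,\theta_n\}),\qquad \varphi(l)=\sum_{k=1}^n e(l\theta_k)\quad(l\in\Z).
\]
We call $\Lambda$ \emph{regular} if, for some choice of the period $a$, there is a finite set $J$ of pairs $(p,j)$, with $p$ prime and $j\geq0$, such that
\begin{equation}\label{eq:reg}
\prod_{(p,j)\in J}p\leq n,\qquad\text{and}\qquad
\varphi(l)=0\ \Longrightarrow\ (p,v_p(l))\in J\text{ for some }p.
\end{equation}
For example, lattices are regular. So is any rational periodic set whose mask polynomial has no \emph{unsupported} cyclotomic divisors, in the terminology of \cite{KLMS25}; see Section~\ref{sec:app}. Our main result is the following.

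\begin{thm}\label{thm:main}
Conjecture~\ref{conj} holds whenever $T$ and $S$ are regular.
\end{thm}

In several situations regularity is automatic, or is forced by the basis property.

\begin{thm}\label{thm:app}
Conjecture~\ref{conj} holds if each of the sets $T$ and $S$ satisfies at least one of the following two conditions:
\begin{enumerate}
\item[(a)] it is a union of at most four translates of a lattice;
\item[(b)] it is a translate of $a(\Z+N^{-1}A)$, where $A\subset\{0,\dots,N-1\}$ and at most two of the prime factors of $N$ are $\leq\#A$.
\end{enumerate}
\end{thm}

The primes in (b) may be different for $T$ and for $S$, and their exponents are arbitrary. Case (b) uses a recent theorem of Fan and Kiss \cite{FK26}.

We do not prove Conjecture~\ref{conj} in full, nor do we prove that $S$ is always rational. Section~\ref{sec:app} ends with a finite-dimensional configuration which any proof of the full conjecture has to exclude.

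\section{Gabor orthonormal bases and duality}

For a periodic set $\Lambda=a\Z+\{\lambda_1,\dots,\lambda_n\}$, possibly with repeated points, put
\[
\ft\Lambda(v)=\frac1a\sum_{k=1}^n e(-\lambda_kv)\quad(v\in a^{-1}\Z),\qquad
\spec\Lambda=\{v\in a^{-1}\Z:\ft\Lambda(v)\neq0\}.
\]
The set $\spec\Lambda$ is symmetric, and $\ft\Lambda(0)=D(\Lambda)$. Let $\tau_uf(x)=f(x-u)$ and
\[
h_u(x)=g(x)\overline{g(x-u)}.
\]
The next lemma is a form of the Walnut representation and the Wexler--Raz relations (see \cite{Gro01}), adapted to periodic sets.

\begin{lem}\label{lem:dual}
Let $g$ be bounded and compactly supported, $\|g\|=1$, and let $T,S$ be periodic sets with periods $a,b$. Then the frame operator of $\G(g,T,S)$ is
\begin{equation}\label{eq:wal}
U=\sum_{u\in\spec S}\ft S(-u)\,\Gamma_u\tau_u,\qquad
\Gamma_u(x)=\sum_{t\in T}h_u(x-t)\sim\sum_{v\in\spec T}\ft T(v)\,\ft{h_u}(v)e(vx).
\end{equation}
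It equals $D(T)D(S)$ times the identity if and only if
\begin{equation}\label{eq:WR}
\ft{h_u}(v)=0\quad\text{for all }(u,v)\in(\spec S\times\spec T)\setminus\{(0,0)\}.
\end{equation}
\end{lem}

\begin{proof}
For a compactly supported $F\in L^2(\R)$, Poisson's formula gives
\[
\sum_{s\in S}\ft F(s)e(sx)=\sum_{u\in b^{-1}\Z}\ft S(-u)F(x-u)
\]
in $L^2_{\mathrm{loc}}$. Take $F=f\cdot\overline{\tau_tg}$, multiply by $g(x-t)$ and sum over $t\in T$. This gives the formula for $U$. Only finitely many $h_u$ are nonzero, and each $\Gamma_u$ is a bounded $a$-periodic function with the stated Fourier series.

By applying \eqref{eq:wal} to indicators of short intervals, we see that $U$ determines the functions $\Gamma_u$, $u\in\spec S$. Since $\ft{h_0}(0)=1$, the last assertion follows.
\end{proof}

By Theorem~\ref{thm:DL}, condition \eqref{eq:WR} holds for every orthonormal basis with a compactly supported window. It involves $T$ and $S$ only through their spectra, so we may exchange the shift sets for simpler ones.

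\begin{lem}\label{lem:replace}
Let $\G(g,T,S)$ be an orthonormal basis, where $g$ has compact support. Let $T',S'$ be periodic sets with $\spec T'\subset\spec T$ and $\spec S'\subset\spec S$. Then $D(T')D(S')\geq1$, and in the case of equality $\G(g,T',S')$ is an orthonormal basis.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:dual}, $\G(g,T',S')$ is a tight frame with bound $D(T')D(S')$. A tight frame of unit vectors has bound at least $1$, and is an orthonormal basis if the bound is $1$.
\end{proof}

\section{Gabor orthonormal bases and rationality}

We use the following case of the Skolem--Mahler--Lech theorem.

\begin{thm}[\cite{Lec53}]\label{thm:SML}
Let $z_1,\dots,z_r$ be nonzero complex numbers such that no ratio $z_i/z_j$, $i\neq j$, is a root of unity. If $c_1,\dots,c_r$ are not all zero, then $\sum c_kz_k^l=0$ for only finitely many integers $l$.
\end{thm}

The idea of splitting $T$ into rational classes and applying this theorem comes from \cite{LW96}. The new step is to consider the orthogonal projection associated with one class.

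\begin{proof}[Proof of Theorem~\ref{thm:rat}]
Write $T$ as in \eqref{eq:per}, and let $T_1,\dots,T_r$ be its classes modulo $a\Q$. There are an integer $N$, real numbers $\theta_k$ with irrational differences, and $N$-periodic sequences $c_k$, such that
\[
\ft{T_k}(l/a)=c_k(l)e(-l\theta_k),\qquad l\in\Z.
\]
Apply Theorem~\ref{thm:SML} on each residue class modulo $N$ where $c_1\neq0$. It shows that $\spec T_1\setminus\spec T$ is a finite set.

The frame operator $Q$ of $\G(g,T_1,S)$ is an orthogonal projection, since this system is part of an orthonormal basis. Write $Q$ by means of \eqref{eq:wal}. According to \eqref{eq:WR}, a pair $(u,v)\neq(0,0)$ can contribute only if $v\in\spec T_1\setminus\spec T$. Therefore $Q$ is a \emph{finite} sum
\[
Q=\sum_{(u,v)\in F}c_{u,v}\,\pi(u,v),\qquad c_{u,v}\neq0,
\]
where $\pi(u,v)f(x)=e(vx)f(x-u)$.

The operators $\pi(z)$, $z\in\R^2$, are linearly independent, and $\pi(z)\pi(z')$ is a unimodular multiple of $\pi(z+z')$. Order $\R^2$ lexicographically. If the largest element $z$ of $F$ is positive, then $\pi(2z)$ occurs in $Q^2$ but not in $Q$, which is impossible. Likewise the smallest element of $F$ is not negative. Hence $Q$ is scalar, and being a nonzero projection it is the identity. Thus $T_1=T$, which is the assertion since $D(T)=n/a$.
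\end{proof}

\section{Gabor orthonormal bases and digit sets}

In this section we prove Theorem~\ref{thm:main}, by way of a rigidity theorem for finitely supported sequences.

\subsection{}
A \emph{type} $I$ is a finite set of pairs $(p,j)$, with $p$ prime and $j\geq0$. We denote by $N$ any positive integer divisible by $p^{j+1}$ for every pair in the types under consideration. Define $d(I)=\prod_{(p,j)\in I}p^{-1}$ and
\begin{align*}
\Delta(I)&=\{0\}\cup\{u\in\Z\setminus\{0\}:(p,v_p(u))\notin I\text{ for every }p\},\\
\Theta(I)&=\{v\in\Q/\Z:(p,j)\in I\text{ whenever }p^{j+1}\text{ exactly divides the order of }v\},\\
X(I)&=\{x\in\Z:\text{the }j\text{-th $p$-adic digit of $x$ is $0$ for every }(p,j)\in I\},\\
B(I)&=\Big\{\sum_{(p,j)\in I}c_{p,j}\,p^{-j-1}\bmod1:\ c_{p,j}\in\{0,\dots,p-1\}\Big\}.
\end{align*}
The last two are versions of the standard digit sets of Coven and Meyerowitz \cite{CM99}. We need two facts about them.

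\begin{enumerate}
\item[(X)] The set $X(I)$ is $N$-periodic and has density $d(I)$. Its differences lie in $\Delta(I)$, and the frequencies present in the Fourier expansion of $\1_{X(I)}$ are exactly the elements of $\Theta(I)$.
\item[(B)] The set $B(I)$ has $1/d(I)$ elements and is contained in $\Theta(I)$. The sum $\sigma_I(u)=\sum_{s\in B(I)}e(su)$, $u\in\Z$, is nonzero if and only if $u\in\Delta(I)$.
\end{enumerate}

Indeed, $v_p(x-x')$ is the position of the first $p$-adic digit in which $x$ and $x'$ differ. The Fourier sums factor over the primes and the digits, and each factor has the form $\sum_{c=0}^{p-1}e(c\xi)$. Such a factor vanishes exactly when $\xi$ has order $p$ modulo $1$.

Let $G:\Z\to\C$ be finitely supported. Put $H_u(k)=G(k)\overline{G(k-u)}$ and $\ft{H_u}(v)=\sum_kH_u(k)e(-kv)$. We say that $G$ \emph{has property $W(K,I)$} if
\[
\ft{H_u}(v)=\delta_{u,0}\,\delta_{v,0}\qquad\text{for all }(u,v)\in\Delta(K)\times\Theta(I).
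\]
By (X), this is equivalent to
\begin{equation}\label{eq:conv}
H_u*\1_X=d(I)\,\delta_{u,0}\quad\text{on }\Z,\qquad u\in\Delta(K),
\end{equation}
where $X=X(I)$. We may equally well take $X=cX(I)+N\Z$ with $c$ coprime to $N$, since $\Theta(I)$ is invariant under multiplication by $c$.

\begin{thm}\label{thm:disc}
Let $d(I)=d(K)=d$, and let $G$ be a finitely supported sequence with property $W(K,I)$. Then $I=K$, and $|G|^2=d$ on the support of $G$.
\end{thm}

The proof uses two standard facts on periodic systems.

\begin{lem}\label{lem:count}
Let $Y\subset\Z$ be $N$-periodic and let $r=\#(Y\cap[0,N))$.
\begin{enumerate}
\item If the translates by $N\Z$ of $r$ finitely supported functions form a Parseval frame in $\ell^2(Y)$, then they form an orthonormal basis.
\item Let $Q$ be an orthogonal projection in $\ell^2(Y)$ which commutes with translation by $N$, and whose matrix $Q(x,x')$ vanishes for large $|x-x'|$. Then $\sum_{x\in Y\cap[0,N)}Q(x,x)$ is an integer.
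\end{enumerate}
\end{lem}

\begin{proof}
(1) Sum Parseval's identity for the unit masses at the points of $Y\cap[0,N)$. It shows that the squared norms of the $r$ functions add up to $r$. Each norm is at most $1$, so each is equal to $1$.

(2) Under the Fourier transform, $Q$ becomes multiplication by an $r\times r$ matrix trigonometric polynomial whose values are projections. Its trace is continuous and integer-valued, hence constant. The sum in question is the mean value of this trace.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
\emph{Step 1: $G$ also has property $W(I,K)$.}
Let $X=cX(I)+N\Z$ with $c$ coprime to $N$, and let $Y=y+X(K)$ with $y\in\Z$. Consider the functions $f_\alpha(x)=d^{-1/2}G(x-\alpha)$ on $Y$, where $\alpha\in X$. For $x,x'\in Y$ we have $x-x'\in\Delta(K)$, so \eqref{eq:conv} gives
\[
\sum_{\alpha\in X}f_\alpha(x)\overline{f_\alpha(x')}=d^{-1}(H_{x-x'}*\1_X)(x)=\delta_{x,x'}.
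\]
Thus $\{f_\alpha\}$ is a Parseval frame. The sets $X$ and $Y$ have the same density, so by Lemma~\ref{lem:count} it is an orthonormal basis. Taking the inner product of $f_0$ and $f_u$, we get
\[
\sum_{\beta\in X(K)}H_u(y+\beta)=d\,\delta_{u,0},\qquad u\in X.
\]
As $y$ is arbitrary, this means that $\ft{H_u}(v)=\delta_{u,0}\delta_{v,0}$ for $u\in X$ and $v\in\Theta(K)$.

It remains to note that each nonzero $u\in\Delta(I)$ lies in $X$ for a suitable $c$. Choose $\alpha$ with $\alpha\equiv p^{v_p(u)}\pmod{p^{v_p(N)}}$ for all $p\mid N$. Then $\alpha\in X(I)$, and $u\equiv c\alpha\pmod N$ for some $c$ coprime to $N$.

\smallskip
\emph{Step 2: $I=K$.}
Fix a prime $p$ and an integer $i\geq0$, and take $N$ divisible by $p^i$. Put
\[
L=\{(p,j):0\leq j<i\},\qquad K_1=K\cap L,\qquad K_2=K\setminus L.
\]
Let $Y=X(K_1)$ and $B=B(K_2)$, so that $d\cdot\#B=d(K_1)$. On $Y$ consider the functions
\[
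f_{\alpha,s}(x)=d(K_1)^{-1/2}\,G(x-\alpha)e(sx),\qquad \alpha\in X(I),\ s\in B.
\]
For $X'\subset X(I)$, $x,x'\in Y$ and $u=x-x'$ we have
\begin{equation}\label{eq:kernel}
\sum_{\alpha\in X'}\sum_{s\in B}f_{\alpha,s}(x)\overline{f_{\alpha,s}(x')}
=d(K_1)^{-1}\,\sigma_{K_2}(u)\,(H_u*\1_{X'})(x).
\end{equation}
Here $u\in\Delta(K_1)$ by (X). Hence by (B), the right-hand side vanishes unless $u\in\Delta(K_1)\cap\Delta(K_2)=\Delta(K)$.

For $X'=X(I)$, it follows from \eqref{eq:conv} that \eqref{eq:kernel} equals $\delta_{x,x'}$. There are $dN\cdot\#B=d(K_1)N$ functions per period, which is the number of points of $Y$ per period. So $\{f_{\alpha,s}\}$ is an orthonormal basis in $\ell^2(Y)$.

Now take $X'=X(I\cup L)$. Then \eqref{eq:kernel} is the matrix of an orthogonal projection $Q$, and it vanishes for large $|u|$. We claim that $Q$ commutes with translation by
\[
N_1=p^iN_0,\qquad\text{where}\quad N_0=Np^{-v_p(N)}.
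\]
The set $Y$ is $N_1$-periodic. For $u\in\Delta(K)$, property $W(K,I)$ shows that the nonzero frequencies $v$ of $H_u*\1_{X'}$ lie in $\Theta(I\cup L)\setminus\Theta(I)$. The $p$-part of the order of such a $v$ is at most $p^i$, so $N_1v=0$. This proves the claim.

The trace of $Q$ over a period of length $N$ is the number of basis functions per period that span its range, namely $d(I\cup L)N\cdot\#B$. Hence its trace over a period of length $N_1$ is
\[
N_1\,d(K_1)\,\frac{d(I\cup L)}{d(I)}=N_0\,p^{\#(I\cap L)-\#(K\cap L)}.
\]
This is an integer by Lemma~\ref{lem:count}. As $p\nmid N_0$, we get $\#(K\cap L)\leq\#(I\cap L)$. By Step 1 we may interchange $I$ and $K$, so equality holds. Since $p$ and $i$ were arbitrary, $I=K$.

\smallskip
\emph{Step 3: the modulus of $G$.}
We now know that $\ft{H_u}(s)=\delta_{u,0}\delta_{s,0}$ for $u\in\Delta(I)$ and $s\in B(I)$. Multiply by $e(sy)$, where $y\in\Z$, and sum over $s$. This gives
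\begin{equation}\label{eq:lead}
\sum_kH_u(k)\,\sigma_I(y-k)=\delta_{u,0},\qquad u\in\Delta(I).
\end{equation}

Let $u\geq0$ be the largest element of $\Delta(I)$ which is a difference of two points of $\supp G$, and suppose that $u>0$. Let $k_0$ be the least integer with $H_u(k_0)\neq0$, and take $y=k_0-u$, which is a point of $\supp G$. If $k>k_0$ and $H_u(k)\neq0$, then $k\in\supp G$ and $k-y>u$. So $k-y\notin\Delta(I)$, and $\sigma_I(y-k)=0$. Thus \eqref{eq:lead} reduces to $H_u(k_0)\sigma_I(-u)=0$, contrary to (B).

Hence no nonzero difference of points of $\supp G$ lies in $\Delta(I)$. For $u=0$ and $y\in\supp G$, equation \eqref{eq:lead} then reduces to $|G(y)|^2/d=1$.
\end{proof}

\subsection{}
We can now return to the real line.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $T$ and $S$ as in \eqref{eq:per}, with periods for which \eqref{eq:reg} holds, and let $J$ and $J'$ be the corresponding sets of pairs. Consider
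\[
T'=a(\Z+B(J)),\qquad S'=b(\Z+B(J')).
\]
By (B) and \eqref{eq:reg},
\begin{equation}\label{eq:incl}
\spec T'=a^{-1}\Delta(J)\subset\spec T,\qquad \spec S'=b^{-1}\Delta(J')\subset\spec S,
\end{equation}
while $D(T')\leq D(T)$ and $D(S')\leq D(S)$. By Lemma~\ref{lem:replace} both inequalities are equalities. That is, $d(J)=1/n$ and $d(J')=1/m$.

After a dilation we may assume that $a$ is an integer divisible by $nm$, and by $p^{j+1}$ for all $(p,j)\in J$. Then $R=1/b=a/(nm)$ is an integer. Define two types by
\begin{align*}
I&=\{(p,j):0\leq j<v_p(a),\ (p,v_p(a)-1-j)\notin J\},\\
K&=\{(p,j):0\leq j<v_p(R)\}\cup\{(p,j+v_p(R)):(p,j)\in J'\}.
\end{align*}
Then $d(I)=n/a$ and $d(K)=1/(Rm)=n/a$, so both equal $D(T)$. Moreover $\Delta(K)=b^{-1}\Delta(J')$, and $a^{-1}\Delta(J)$ is the set of all rationals whose class modulo $1$ lies in $\Theta(I)$.

Let $u\in\Delta(K)$, and let $v\in[0,1)$ represent an element of $\Theta(I)$. By \eqref{eq:incl} and \eqref{eq:WR}, the Fourier coefficients of the $1$-periodic function
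\[
\sum_{k\in\Z}h_u(x+k)\,e(-v(x+k))
\]
are $\ft{h_u}(v+l)=\delta_{u,0}\,\delta_{v+l,0}$, $l\in\Z$. So this function equals $\delta_{u,0}\delta_{v,0}$ a.e. It follows that for almost every $x$, the finitely supported sequence $G(k)=g(x+k)$ has property $W(K,I)$. By Theorem~\ref{thm:disc},
\[
|g|^2=D(T)\,\1_\Omega\quad\text{a.e.},\qquad\text{where }\Omega=\{g\neq0\}.
\]

We finish as in \cite[Section 4]{DL22}. Since $\|g\|=1$, conclusion (1) holds. The identity $\sum_t|g(x-t)|^2=D(T)$ from Theorem~\ref{thm:DL} becomes conclusion (2). Consequently the basis functions with a fixed $t$ form an orthonormal basis in $L^2(\Omega+t)$. Dividing them by $g(x-t)$, which has constant modulus on this set, we obtain (3).
\end{proof}

\section{Application to sets with few points or few primes}\label{sec:app}

\subsection{}
We identify $A\subset\Z_N$ with a subset of $\{0,\dots,N-1\}$, write $A(z)=\sum_{\alpha\in A}z^\alpha$ for its mask polynomial, and let $\Phi_d$ be the cyclotomic polynomials. Suppose that $A$ has no unsupported divisors, which means that
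\begin{equation}\label{eq:supp}
d\mid N,\ \Phi_d\mid A(z)\ \Longrightarrow\ \Phi_{p^i}\mid A(z)\ \text{ for some }p^i>1\text{ exactly dividing }d.
\end{equation}
Then $a(\Z+N^{-1}A)$ is regular. Indeed, let $J$ consist of the pairs $(p,v_p(N)-i)$ such that $1<p^i\mid N$ and $\Phi_{p^i}\mid A(z)$. Since $\Phi_{p^i}(1)=p$, the product in \eqref{eq:reg} divides $\#A$. If $A(e(l/N))=0$, we apply \eqref{eq:supp} to the order $d$ of $e(l/N)$ and get $(p,v_p(l))\in J$.

Following \cite{KMMS24}, a set $A$ is said to \emph{pd-tile} $\Z_N$ if there is a nonnegative, positive definite function $w$ on $\Z_N$ with $w(0)=1$ and $w*\1_A=1$. We use the following result.

\begin{thm}[\cite{FK26}, \cite{KLMS25}]\label{thm:FK}
If $N$ has at most two prime factors and $A$ pd-tiles $\Z_N$, then $A$ satisfies \eqref{eq:supp}.
\end{thm}

More precisely, $A$ tiles $\Z_N$ by \cite[Theorem 1.2]{FK26}, and tiles of such groups satisfy \eqref{eq:supp} by \cite[Theorem 9.4]{KLMS25}; see \cite[(3.1)]{FK26}. For prime powers $N$ the statement is trivial.

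\begin{proof}[Proof of Theorem~\ref{thm:app}]
By Theorem~\ref{thm:main}, it is enough to show that $T$ and $S$ are regular. We treat $T$; the argument for $S$ is the same, with the two variables interchanged.

\emph{Case (a).} Let $T=a(\Z+\{\theta_1,\dots,\theta_n\})$ with $n\leq4$. For $n=1$ the sum $\varphi$ has no zeros. If $n=p\in\{2,3\}$ and $\varphi(l)=0$, then the terms of $\varphi(l)$ are the vertices of a regular $p$-gon. So $\theta_1-\theta_2$ is rational and $v_p(l)=-1-v_p(\theta_1-\theta_2)$, and one pair $(p,j)$ suffices.

If $n=4$ and $\varphi(l)=0$, the four terms form two antipodal pairs. Both of the corresponding differences $\theta_i-\theta_k$ are then rational, with $2$-adic valuation $-1-v_2(l)$. Thus each of the three possible pairings determines $v_2(l)$. If all three occur, their valuations are those of $\theta_1-\theta_2$, $\theta_1-\theta_3$ and $\theta_2-\theta_3$, and two of these coincide. So two pairs $(2,j)$ suffice.

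\emph{Case (b).} After a translation, $T=a(\Z+N^{-1}A)$. Let $n=\#A$. We first remove the prime factors $q>n$ from $N$.

Suppose that $\sum_{\alpha\in A}c_\alpha\zeta^\alpha=0$, where $\zeta$ has order $q^i>1$ and the $c_\alpha$ are roots of unity of order prime to $q$. The polynomial $\Phi_{q^i}$ is irreducible over the field generated by the $c_\alpha$, so it divides $\sum c_\alpha z^{\alpha\bmod q^i}$. The coefficients of the latter polynomial are therefore constant on each coset of $q^{i-1}\Z$ modulo $q^i$. Such a coset has $q>n$ elements, so all the coefficients vanish. In particular $\sum c_\alpha=0$.

Write $N=N_0N_1$, where $N_1$ collects the primes larger than $n$. Choose $r$ with $r\equiv1\pmod{N_0}$ and $r\equiv0\pmod{N_1}$. Applying the last paragraph to one prime at a time, we find that $\varphi(l)=0$ implies $\varphi(rl)=0$. So $T'=a(\Z+rN^{-1}A)$, counted with multiplicity, satisfies $\spec T'\subset\spec T$ and $D(T')=D(T)$. By Lemma~\ref{lem:replace}, $\G(g,T',S)$ is an orthonormal basis, and in particular $T'$ has no repeated points. If $T'$ satisfies \eqref{eq:reg}, then so does $T$. Since $T'\subset aN_0^{-1}\Z$, we may thus assume that $N$ has at most two prime factors.

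By Theorem~\ref{thm:FK}, it remains to show that $A$ pd-tiles $\Z_N$. The function $F(z)=|\langle\pi(z)g,g\rangle|^2$ is positive definite on $\R^2$, because $F(z-z')=|\langle\pi(z)g,\pi(z')g\rangle|^2$. With $S$ as in \eqref{eq:per}, put
\[
w(x)=\frac1m\sum_{i,j=1}^m\ \sum_{k,l\in\Z}F\big(a(k+x/N),\,s_i-s_j+bl\big),\qquad x\in\Z_N.
\]
Parseval's identity for $\pi(-y,s_j)g$ says that
\[
\sum_{t\in T}\sum_{s\in S}F(t+y,s-s_j)=1,\qquad y\in\R.
\]
Hence the series for $w$ converges, and $\sum_{\alpha\in A}w(x+\alpha)=1$. Orthonormality gives $w(0)=1$. Finally $w$ is nonnegative, even and positive definite, being a periodization of the restriction to a lattice of the positive definite function $m^{-1}\sum_{i,j}F(x,\xi+s_i-s_j)$. So $A$ pd-tiles $\Z_N$.
\end{proof}

\subsection{}
We close by showing what is at stake for non-regular sets, already when $S$ is a lattice.

\begin{prop}\label{prop:obst}
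Let $A\subset\Z_N$ have $n>1$ elements, with $n$ coprime to $N$. Suppose there is a map $V:\Z_N\to\C^n$ such that $\{V(x-\alpha):\alpha\in A\}$ is an orthonormal basis for every $x\in\Z_N$. Then Conjecture~\ref{conj} is false.
\end{prop}

\begin{proof}
Each integer has a unique representation $nx+Nj$ with $0\leq x<N$ and $j\in\Z$. Let $G(nx+Nj)=N^{-1/2}V(x)_j$ for $0\leq j<n$, and $G=0$ elsewhere. Put
\[
g(y)=G(\lfloor y\rfloor),\qquad T=nA+nN\Z,\qquad S=N^{-1}\Z.
\]
Fix $y$ with $\lfloor y\rfloor=nx+Nj$. For $t=n\alpha+nNl$, the sequence $\{\sqrt N\,g(y+Nk-t)\}_{k\in\Z}$ is the vector $V(x-\alpha)$, placed on one of the blocks $-j+ni+\{0,\dots,n-1\}$, $i\in\Z$. As $l$ runs through $\Z$, each block is used once. So these sequences, for $t\in T$, form an orthonormal basis in $\ell^2(\Z)$. Expanding in Fourier series on $0\leq y<N$, we conclude that $\G(g,T,S)$ is an orthonormal basis.

If a bounded set $\Omega$ tiled with $T$, then its intersection with almost every coset of $n\Z$ would give a finite set tiling $\Z$ with $A+N\Z$. This would force $n\mid N$.
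\end{proof}

If the coordinates of $V$ are normalized characters, then the hypothesis says that $A$ is a spectral set whose size is coprime to $N$. For square-free $N$ this is excluded by a theorem of Tan and Zhang \cite{TZ26}. Their proof uses the integrality of the character values, which has no counterpart for a general $V$. We do not know whether a map $V$ as in Proposition~\ref{prop:obst} exists.

\end{document}
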